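\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[normalem]{ulem}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cr}{\mathscr{C}(f)}
\newcommand{\Sd}{\mathscr{S}(f)}
\newcommand{\Xt}{\mathscr{X}(f)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Topological Types of Neumann Domains in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Pxx, 58J50, 37D15}

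\begin{abstract}
Band and Fajman proved that the Neumann domains of a Morse function with a saddle point on a closed orientable surface are simply connected. We determine what replaces this in dimension $n\geq3$. A Neumann domain of a Morse-Smale function with a saddle point is the product of a line with the interior of a compact smooth domain of $\R^{n-1}$, and for $n=3$ transversality is not needed. Our main result is that there is no further restriction, even for eigenfunctions of the round sphere. Each such product occurs, stably and at least $c\ell^{n}$ times, among the Neumann domains of a spherical harmonic of any large degree $\ell$. An analogous statement holds on the standard flat torus.
\end{abstract}

\keywords{Neumann domains, nodal domains, Laplacian eigenfunctions, spherical harmonics, Morse-Smale complexes}

\maketitle

\section{Introduction}

\noindent A Laplacian eigenfunction cuts a closed manifold into pieces in two ways. Its zeros bound the nodal domains. Its gradient flow lines, grouped by the maximum they leave and the minimum they approach, fill the \emph{Neumann domains}, which were introduced by Zelditch \cite{Zel} and by McDonald and Fulling \cite{MF}. Band and Fajman \cite[theorem 1.4]{BF} proved that on a closed orientable surface the Neumann domains of a Morse function with a saddle point are simply connected and meet each level set in at most one arc. Later work has treated their spectral position \cite{ABBE,BCE}, degenerate critical points of planar analytic eigenfunctions \cite{ABG}, and their number \cite{Kis}. In higher dimensions, the cells of three-dimensional Morse-Smale complexes appear in computational topology \cite{EHNP}, and it is shown in \cite{ABGP} that the related `effectless cut' need not be a hypersurface. The topology of nodal sets is known to be very flexible in all dimensions \cite{CS,EP,EPT}. We know of no corresponding result for Neumann domains. This paper extends the theorem of Band and Fajman to every dimension and proves a converse to the extension.

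\subsection{Preliminaries}

\noindent Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\geq2$, orientable or not, and let $f$ be a smooth Morse function on $M$. If in addition $-\Delta_{g}f=\lambda f$, we call $f$ a \emph{Morse-eigenfunction}. We write $\varphi$ for the flow of $-\nabla f$, and $W^{s}(x)$, $W^{u}(x)$ for the stable and unstable manifolds of a critical point $x$. The function is \emph{Morse-Smale} if all stable and unstable manifolds meet transversely. The sets of critical points and of local extrema are $\Cr$ and $\Xt$. The elements of $\Sd=\Cr\setminus\Xt$ are called saddle points, whatever their index.

A \emph{body} in $\R^{m}$ is a non-empty compact $m$-dimensional smooth submanifold with boundary. The interior of a set $K$ is $K^{\circ}$, and $B_{\rho}$ is the open ball of radius $\rho$ about the origin.

\subsection{Definitions and main results}

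The first definition is that of \cite{BF}, read in dimension $n$.

\begin{defn}
A \emph{Neumann domain} of $f$ is a connected component of $W^{s}(p)\cap W^{u}(q)$, where $p$ is a local minimum and $q$ is a local maximum. The \emph{Neumann set} $N(f)$ is the closure of $\bigcup_{r\in\Sd}W^{s}(r)\cup W^{u}(r)$.
\end{defn}

\begin{defn}
A Neumann domain $\Omega$ of $f$ is \emph{stable} if, for all pairs $(f',g')$ sufficiently close to $(f,g)$ in $C^{5}$, the function $f'$ has a Neumann domain diffeomorphic to $\Omega$ with respect to $g'$.
\end{defn}

We begin with the restrictions that a Neumann domain must obey.

\begin{thm}\label{thm:structure}
Let $f$ be a Morse function on $M$ with $\Sd\neq\emptyset$, and let $\Omega\subset W^{s}(p)\cap W^{u}(q)$ be a Neumann domain. Let $c\in(f(p),f(q))$ and $\Sigma=\Omega\cap f^{-1}(c)$.

\smallskip\noindent\uline{Location of the critical points}
\begin{enumerate}[label=(\roman*),series=main]
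\item\label{i} $M$ is the disjoint union of $N(f)$ and the Neumann domains, and $\Cr\subset N(f)$.
\item\label{ii} $\Xt\cap\partial\Omega=\{p,q\}$.
\end{enumerate}
\noindent\uline{Level sets}
\begin{enumerate}[label=(\roman*),resume*=main]
\item\label{iii} $\Sigma$ is a connected hypersurface, and there is a diffeomorphism $\Omega\to\Sigma\times(f(p),f(q))$ whose second component is $f$.
\item\label{iv} $\Sigma$ is diffeomorphic to an open subset of $\Sph^{n-1}$ whose complement has at least one and at most $2|\Sd|$ connected components.
\end{enumerate}
\noindent\uline{Topological type}
\begin{enumerate}[label=(\roman*),resume*=main]
\item\label{v} If $n\leq3$, or if $f$ is Morse-Smale, there is a connected body $K\subset\R^{n-1}$ such that $\Sigma$ is diffeomorphic to $K^{\circ}$ and $\Omega$ is diffeomorphic to $K^{\circ}\times\R$.
\end{enumerate}
\end{thm}

For $n=2$ the body is an interval, so $\Omega$ is a disk and $\Sigma$ is an open arc, as in \cite{BF}. Claims \ref{i}--\ref{iii} are routine. The Morse-Smale case of \ref{v} is in essence known from the compactification of spaces of flow lines \cite{Qin,Weh}, and we include a short direct proof. For $n\geq4$ claim \ref{v} fails for general Morse functions (remark \ref{rem:wild}).

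The main result is the converse of \ref{v}. The metric in it is fixed.

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $K\subset\R^{n-1}$ be any connected body. There is a constant $c_{K}>0$ with the following properties.
\begin{enumerate}
\item For every sufficiently large $\ell$ there is a Morse spherical harmonic of degree $\ell$ on the round sphere $\Sph^{n}$ having at least $c_{K}\ell^{n}$ stable Neumann domains whose level sets are diffeomorphic to $K^{\circ}$.
\item For infinitely many eigenvalues $\lambda$ of the flat torus $\R^{n}/\Z^{n}$ there is a Morse-eigenfunction having at least $c_{K}\lambda^{n/2}$ such domains.
\end{enumerate}
\end{thm}

\begin{rem}
An eigenfunction is positive at its maxima and negative at its minima. Hence one of the level sets in theorem \ref{thm:main} is the part of the nodal set that lies in the Neumann domain.
\end{rem}

Together the two theorems give a classification.

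\begin{cor}\label{cor:class}
Let $n\geq3$. Up to diffeomorphism, and considering only functions with a saddle point, the following three classes of manifolds coincide:
\begin{enumerate}[label=(\alph*)]
\item the Neumann domains of Morse-Smale functions on closed $n$-manifolds;
\item the stable Neumann domains of Morse spherical harmonics on $\Sph^{n}$;
\item the products $K^{\circ}\times\R$, where $K\subset\R^{n-1}$ is a connected body.
\end{enumerate}
For $n=3$ this is also the class of Neumann domains of all Morse functions. It consists of the interiors of the orientable handlebodies of genus $0,1,2,\dots$
\end{cor}

\begin{cor}\label{cor:examples}
The complement of any link in $\Sph^{3}$ is diffeomorphic to the nodal set inside a Neumann domain of a spherical harmonic on $\Sph^{4}$. For $n\geq5$, every finitely presented group is the fundamental group of a Neumann domain of a spherical harmonic on $\Sph^{n}$.
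\end{cor}

\noindent The outer scheme of the proof of theorem \ref{thm:main} comes from the study of nodal sets \cite{CS,EP,EPT,NS}. One builds a solution of $\Delta u+u=0$ with a stable feature and then approximates it by eigenfunctions. The new work lies in the first step. It is not enough to prescribe $u$ near a hypersurface, because an open family of complete flow lines has to be controlled. Moreover, when $\partial K$ is disconnected these lines may enclose cavities, in which Runge approximation gives no freedom. We place the whole configuration, cavities included, in a thin convex neighborhood of a planar rectangle. On the rectangle $u$ is almost arbitrary, and we give it a row of degenerate critical points. Each of them is unfolded so as to intercept a box of flow lines, and the boxes fit together to surround a copy of $K$.

Section \ref{sec:structure} proves theorem \ref{thm:structure}. Section \ref{sec:boxes} describes the boxes, section \ref{sec:unfold} the unfolding, and section \ref{sec:helmholtz} the solution $u$. Theorem \ref{thm:main} and the corollaries are proved in section \ref{sec:number}.

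\section{The structure of Neumann domains}\label{sec:structure}

\subsection{Facts from Morse theory}

Every flow line tends to a critical point in both time directions. The stable and unstable manifolds of a critical point of index $j$ are embedded open disks of dimensions $n-j$ and $j$. See \cite[proposition 3.19 and theorem 4.2]{BH} for both facts. For a local maximum $q$, let $S_{q}$ be a small level sphere of $f$ around $q$. It meets every non-constant flow line in $W^{u}(q)$ exactly once. Since the stable manifolds of minima are open, the set
\[
Z_{q}=S_{q}\cap\bigcup_{r\in\Sd}W^{s}(r)
\]
is compact.

\subsection{Two lemmata}

\begin{lem}\label{lem:Z}
If $\Sd\neq\emptyset$, then $Z_{q}$ has at least one and at most $2|\Sd|$ connected components.
\end{lem}

\begin{proof}
Suppose $Z_{q}=\emptyset$. The connected set $S_{q}$ then lies in a single $W^{s}(p)$. The flow maps it onto an open and closed subset of a small level sphere around $p$, hence onto all of that sphere. So $W^{u}(q)\cup\{p\}=W^{s}(p)\cup\{q\}$ is open and compact. It equals $M$, and there is no saddle point, a contradiction.

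For each saddle point $r$ let $S(r)$ be the sphere $W^{s}(r)\cap f^{-1}(f(r)+\delta)$, with $\delta>0$ small. It has one or two components. Let $Z$ be a component of $Z_{q}$. Among the saddle points whose stable manifolds meet $Z$, choose $r$ with $f(r)$ maximal. Let $A\subset S(r)$ be the non-empty set of points whose flow lines pass through $Z$.

The set $S(r)\cap W^{u}(q)$ is open in $S(r)$, and the flow maps it continuously into $Z_{q}$. Thus $A$ is a union of components of this set, and is open. To see that $A$ is closed, let $x_{j}\in A$ tend to $x$, and let the corresponding points $z_{j}\in Z$ tend to $z\in Z$. By the choice of $r$, the flow line of $z$ ends at a level at most $f(r)$. It therefore crosses the level $f(r)+\delta$, and by continuity it does so at $x$. Hence $A$ contains a component of $S(r)$. Different components $Z$ give different components of the spheres $S(r)$.
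\end{proof}

\begin{lem}\label{lem:tame}
Let $f$ be Morse-Smale. Then the level set $\Sigma$ of a Neumann domain $\Omega$ carries a proper smooth function $E\geq0$ whose critical values are bounded.
\end{lem}

\begin{proof}
Choose a smooth $\chi\geq0$ that equals $1$ near $\Sd$ and $0$ near $\Xt$. Put $E(x)=\int_{\R}\chi(\varphi(t,x))\,dt$. This is a smooth flow-invariant function on $\Omega$. A point of $\overline{\Sigma}\setminus\Sigma$ does not lie in $W^{s}(p)\cap W^{u}(q)$, nor in the open stable or unstable manifold of another extremum. Its flow line therefore tends to a saddle point in one direction. So $E\to\infty$ at such points, and $E|_{\Sigma}$ is proper.

Suppose that $E|_{\Sigma}$ has critical points with $E\to\infty$. Let $x(t)$ be the flow line through one of them, and let $H$ be the Hessian of $f$ along it. Solve
\[
\nabla_{t}A=HA+\nabla\chi,\qquad A=0\ \text{ for }t\ll0.
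\]
For each solution of the linearized equation $\nabla_{t}X=-HX$ we have $\frac{d}{dt}\langle A,X\rangle=\langle\nabla\chi,X\rangle$. Thus $\langle A,X\rangle=dE(X(0))=0$ for $t\gg0$, which shows that $A$ has compact support. The choice $X=\dot{x}$ gives $\langle A,\dot{x}\rangle=\chi(x(t))$. As $E\to\infty$ the flow lines come arbitrarily close to $\Sd$, and therefore $\max|A|\to\infty$.

In a small fixed neighborhood of $\Cr$ we have $\nabla\chi=0$ and
\[
\tfrac{d^{2}}{dt^{2}}|A|^{2}=4|HA|^{2}+2\langle(\nabla_{t}H)A,A\rangle\geq0,
\]
because $H$ is invertible and $\dot{x}$ is small. So $|A|$ attains its maximum outside this neighborhood. Shift time so that this happens at $t=0$, divide $A$ by $|A(0)|$, and pass to a limit. We obtain a non-constant flow line and a bounded solution $A\neq0$ of $\nabla_{t}A=HA$ along it. Now $\langle A,X\rangle$ is constant, so it vanishes if $X$ decays in either time direction. Hence $A(0)$ is orthogonal to both the stable and the unstable manifold containing this flow line. This contradicts transversality.
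\end{proof}

\subsection{Proof of theorem \ref{thm:structure}}

\begin{proof}
[\,\ref{i}\,] The complement of the union of the Neumann domains is closed. It consists of $\Xt$ and the stable and unstable manifolds of the saddle points. By lemma \ref{lem:Z}, applied to $f$ and $-f$, every extremum is joined to a saddle point by a flow line. So this complement is $N(f)$.

[\,\ref{ii}\,] $\Omega$ is a union of flow lines from $q$ to $p$, so $p,q\in\partial\Omega$. Any other extremum has an open stable or unstable manifold disjoint from $\Omega$.

[\,\ref{iii}\,] Along each of these flow lines $f$ takes every value in $(f(p),f(q))$ once, with non-zero derivative. Send $x$ to the point of level $c$ on its flow line, paired with $f(x)$. This is the required diffeomorphism, and it shows that $\Sigma$ is connected.

[\,\ref{iv}\,] By \ref{iii} we may identify $\Sigma$ with $\Omega\cap S_{q}$, which is a component of $S_{q}\setminus Z_{q}$. Each component of $S_{q}\setminus\Sigma$ meets $\partial\Sigma\subset Z_{q}$, and so contains a component of $Z_{q}$. Apply lemma \ref{lem:Z}.

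[\,\ref{v}\,] For $n=2$, claim \ref{iv} says that $\Sigma$ is an arc. For $n=3$ it says that $\Sigma$ is a finitely connected planar domain, hence diffeomorphic to the interior of a disk with finitely many holes. If $f$ is Morse-Smale, take $K=\{E\leq a\}\subset\Sigma$, where $a$ exceeds the critical values in lemma \ref{lem:tame}. Then $\Sigma\setminus K^{\circ}$ is diffeomorphic to $\partial K\times[a,\infty)$, so $\Sigma$ is diffeomorphic to $K^{\circ}$. By \ref{iv}, $K$ embeds in $\R^{n-1}$.
\end{proof}

\begin{rem}\label{rem:wild}
Let $h$ be the height function of an upright two-torus, whose two saddle points are joined by flow lines, and let $f=h(x_{1},x_{2})+\sum_{j\geq3}\cos x_{j}$ on the $n$-torus. Near a generic point over such a flow line, a level set of $f$ has coordinates $(s,\xi)\in\R\times\R^{n-2}$ with the following property. The flow lines with $s\neq0$ run from the maximum to the minimum, while those with $s=0$ join two saddle points. By \cite[lemma 4.7]{Mil}, a change of metric just below this level moves the stable manifold $\{s=0\}$ to $\{s=b(\xi)\}$, for any small compactly supported smooth $b\geq0$. If $O=\{b>0\}$ is connected, this creates a Neumann domain with level set $\{0<s<b(\xi)\}$, diffeomorphic to $O\times\R^{2}$. For $n\geq4$ the group $H_{1}(O)$ may be infinitely generated, and then \ref{v} fails. Compare \cite{MR}, where flows with a fixed number of rest points and arbitrarily many cells are constructed.
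\end{rem}

\section{Cross sections surrounded by boxes}\label{sec:boxes}

\noindent From now on $n\geq3$ and $d=n-2$. Points of $\R^{n-1}=\R\times\R^{d}$ are written $(s,\xi)$.

Let $\nu$ be a compactly supported smooth vector field on $\R^{n-1}$ and let $\psi$ be the flow of $-\nu$. A bounded open set $G$ is \emph{absorbing} if $\psi_{u}(\overline{G})\subset G$ for all $u>0$. Its \emph{basin} is $\bigcup_{u>0}\psi_{-u}(G)$. The next lemma is classical in spirit (cf.\ \cite{Wil}). It needs no regularity of $\partial G$.

\begin{lem}\label{lem:absorb}
An absorbing set is diffeomorphic to its basin. In particular, two absorbing sets, each lying in the basin of the other, are diffeomorphic.
\end{lem}

\begin{proof}
Choose a smooth function $b$ that is positive on $G$, zero outside $G$, and equal to $1$ on $\psi_{1}(\overline{G})$. The flow $\psi'$ of $-b\nu$ preserves $G$. It brings each point of $G$ into $\psi_{1}(G)$, after which it agrees with $\psi$. So on each compact subset of $G$ the map $\psi_{-u}\circ\psi'_{u}$ is independent of $u$ for large $u$. The limit is a diffeomorphism onto the basin, with inverse $\lim\psi'_{-u}\circ\psi_{u}$.
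\end{proof}

A \emph{chain} is a sequence of intervals $J_{i}=[a_{i},b_{i}]$, $1\leq i\leq k$, with
\[
a_{1}<a_{2}<b_{1}<a_{3}<b_{2}<\dots<a_{k}<b_{k-1}<b_{k}.
\]
A \emph{box} is a product $J\times Y$ of a compact interval and a body $Y\subset\R^{d}$. Its faces are the two \emph{lids}, which form $\partial J\times Y$, and the \emph{side} $J\times\partial Y$. A vector \emph{enters} the box at a boundary point if it points strictly inwards across every face through that point.

\begin{lem}\label{lem:boxes}
Let $K\subset\R^{n-1}$ be a connected body. There are an odd number $k\geq3$ and bodies $Y_{1},\dots,Y_{k}\subset\R^{d}$, with $Y_{i}\subset Y_{i\pm1}^{\circ}$ for even $i$, such that the following holds for every chain $J_{1},\dots,J_{k}$. The complement of $\bigcup_{i}J_{i}\times Y_{i}$ has a bounded component $G_{0}$ diffeomorphic to $K^{\circ}$. Moreover, there is a compactly supported vector field $\nu$ that enters each box at all points of $\partial G_{0}$ belonging to that box.
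\end{lem}

\begin{proof}
Write $K=\{H\leq0\}$, with $dH\neq0$ on $\partial K=\{H=0\}$. After a small perturbation, $s|_{\partial K}$ is a Morse function with distinct critical values. At its critical points $\partial_{s}H\neq0$. Choose a smooth function $a(s)$ that has, at each critical value, the sign of $\partial_{s}H$ at the corresponding point. We take it negative below the lowest critical value and positive above the highest, with finitely many zeros $s_{2}<\dots<s_{k-1}$, all simple. Then $k$ is odd.

Near each point of $\partial K$ there is a field $\partial_{s}+Z$, with $ds(Z)=0$, along which the derivative of $H$ equals $a(s)$ times a positive function. Indeed, take $Z=0$ near the critical points, and use $\nabla_{\xi}H\neq0$ elsewhere. Patch these fields together, with $Z$ compactly supported, and straighten the result by its flow. We may thus assume that
\begin{equation}\label{eq:zigzag}
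\partial_{s}H=a(s)\cdot(\text{a positive function})\quad\text{near }\partial K.
\end{equation}
Choose $s_{1},s_{k},\varrho$ with $K\subset(s_{1},s_{k})\times B_{\varrho}$, and put $L_{s}=\{\xi:H(s,\xi)\geq0\}$. By \eqref{eq:zigzag}, the sets $L_{s}$ grow strictly, each lying in the interior of the later ones, as $s$ moves from an even-numbered $s_{i}$ to $s_{i-1}$ or to $s_{i+1}$. Let $Y_{i}=L_{s_{i}}\cap\overline{B}_{\varrho+1}$ for even $i$ and $Y_{i}=L_{s_{i}}\cap\overline{B}_{\varrho+2}$ for odd $i$. Note that $Y_{1}$ and $Y_{k}$ are balls.

Given a chain, let $J_{i}'=J_{i}$ for odd $i$, and let $J_{i}'=[b_{i-1},a_{i+1}]$ for even $i$. After a change of the variable $s$, each $s_{i}$ is interior to $J_{i}'$. Let $G_{0}$ be the part of $(a_{1},b_{k})\times B_{\varrho}$ outside the boxes. Its boundary consists of the sets $J_{i}'\times\partial L_{s_{i}}$ and of parts of the lids of the odd boxes. Define
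\[
\nu=\Big(a(s),\ \sum_{i=2}^{k-1}\chi_{i}(s,\xi)\,\nabla_{\xi}H(s_{i},\xi)\Big),
\]
cut off far away. Here $\chi_{i}\geq0$ equals $1$ on $J_{i}'\times\partial L_{s_{i}}$ and is supported very near this set. The first component enters the odd boxes across their lids, and the second enters all boxes across their sides. So $\nu$ has the stated property, and $G_{0}$ is absorbing.

It remains to identify $G_{0}$. Let $\beta$ be an increasing diffeomorphism of $\R$ that fixes every $s_{i}$, and put $K_{\beta}=\{H(\beta(s),\xi)\leq0\}$. On $\partial K_{\beta}$, the derivative of $H(\beta(s),\xi)$ along $\nu$ is
\[
a(s)\beta'(s)\,\partial_{s}H(\beta(s),\xi)+\sum_{i}\chi_{i}\,\nabla_{\xi}H(s_{i},\xi)\cdot\nabla_{\xi}H(\beta(s),\xi).
\]
By \eqref{eq:zigzag}, the first term is positive unless $s$ is one of the $s_{i}$, where it vanishes. On $\partial K_{\beta}\cap\operatorname{supp}\chi_{i}$, the strict monotonicity of the $L_{s}$ forces $\beta(s)$ to be near $s_{i}$, uniformly in $\beta$. So the sum is non-negative, and it is positive for $s=s_{i}$. Hence all the sets $K_{\beta}^{\circ}$ are absorbing. Their basin is locally constant along the segment from the identity to $\beta$, so it is the basin of $K^{\circ}$.

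Finally, let $\beta$ approach the step function equal to $s_{i}$ on $J_{i}'$. Then $K_{\beta}^{\circ}$ eventually contains $\psi_{1}(\overline{G}_{0})$ and lies in the neighborhood $\psi_{-1}(G_{0})$ of $\overline{G}_{0}$. So $G_{0}$ has the same basin, and lemma \ref{lem:absorb} applies. In particular $G_{0}$ is connected, and is a component of the complement of the boxes.
\end{proof}

\section{Unfolding a degenerate critical point}\label{sec:unfold}

\noindent In this section and the next, $t$ is a space coordinate and a dot denotes the time derivative.

\subsection{The slow system}

Let $Y\subset\R^{d}$ be a body, and let $h$ be the signed distance to $\partial Y$, negative inside $Y$. Fix $\gamma\in(0,1)$ and $0<\eta<\delta$ such that $h$ is smooth on $\{|h|\leq2\eta\}$, and fix $\rho$ with $\{h\leq2\eta\}\subset B_{\rho}$. On $\{|t|\leq\delta,\ |\xi|\leq\rho+1\}$ we consider systems
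\begin{equation}\label{eq:slow}
\dot{t}=t^{2}+\eps^{2}\mu(\xi)+e_{1},\qquad\dot{\xi}=-\eps\nabla P(\xi)+e_{2},\qquad\|e_{1}\|_{C^{1}}\leq\eps^{3},\quad\|e_{2}\|_{C^{1}}\leq\eps^{3/2},
\end{equation}
where $e_{1},e_{2}$ are functions of $(t,\xi)$. A point \emph{escapes} if its forward orbit reaches $t=\delta$. It is \emph{trapped} if its forward orbit stays in $\{|t|<\delta,\ |\xi|<\rho+1\}$. The next lemma makes the trapped set resemble $\{t\leq0\}\times Y$.

\begin{lem}\label{lem:slow}
There are polynomials $P$ and $\mu$ such that, for all small $\eps$, every system \eqref{eq:slow} has the following properties on $\{|t|<\delta,\ |\xi|<\rho\}$.
\begin{enumerate}[label=(\alph*)]
\item Each point escapes or is trapped, and the trapped set is relatively closed.
\item Points with $\max(t,h)\leq-\eta$ are trapped. Points with $\max(t,h)\geq\eta$ escape.
\item Let $z(u)$ be a $C^{1}$ curve with $z(0)$ trapped, and let $v=z'(0)$. Suppose that $dt(v)<-\gamma|v|$ if $t\geq-\eta$ at $z(0)$, and that $dh(v)<-\gamma|v|$ if $h\geq-\eta$ at $z(0)$. Then $z(u)$ is interior to the trapped set for all small $u>0$.
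\end{enumerate}
\end{lem}

\begin{proof}
\emph{A model.} Let $P_{0}$ be a smooth non-decreasing function of $h$, equal to $h$ for $|h|\leq\eta/4$ and locally constant for $|h|\geq\eta/2$. Choose $\Lambda>10(1+\|P_{0}\|_{C^{2}})$ with $\pi/(2\Lambda)<\eta/8$. Let $\beta$ be a smooth non-increasing function on $(-\infty,0)$ with
\[
\beta(h)=\Lambda\ \text{ for }h\leq-\eta/8,\qquad\beta(h)=\Lambda\cot(\Lambda h)\ \text{ for }-\pi/(2\Lambda)\leq h<0.
\]
Put $\mu_{0}=-\beta'(h)-\beta(h)^{2}$ for $h<0$, and $\mu_{0}=\Lambda^{2}$ for $h\geq0$. This function is smooth and satisfies $\mu_{0}\geq-\Lambda^{2}$. It equals $-\Lambda^{2}$ on $Y_{0}=\{h<-\eta/6\}$. The model is
\begin{equation}\label{eq:model}
\dot{\tau}=\tau^{2}+\mu_{0}(\xi),\qquad\dot{\xi}=-\nabla P_{0}(\xi).
\end{equation}
Substitute $t=\eps\tau$ in \eqref{eq:slow} and multiply time by $\eps$. Given $\vartheta>0$, we can choose polynomials $P,\mu$ close to $P_{0},\mu_{0}$ so that, for small $\eps$, the resulting system differs from \eqref{eq:model} by at most $\vartheta$ in $C^{1}$ on its whole domain. We call it the perturbed system. Below we first choose a large constant $C>2\Lambda$, then a small $\vartheta$, and finally a small $\eps$.

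\emph{Proof of (a) and (b).} The perturbed system has the following properties.
\begin{itemize}
\item For $|\tau|\geq2\Lambda$ we have $\dot{\tau}\geq\tau^{2}/2$.
\item For $h\geq\eta/2$ we have $|\dot{\xi}|\leq\vartheta$ and $\dot{\tau}\geq\tau^{2}+\Lambda^{2}/2$. So a visit to this region lasts at most $5/\Lambda$ and moves $\xi$ by $O(\vartheta)$.
\item The open sets $\{\xi\in Y_{0}\}$ and $\mathcal{T}=\{\xi\in Y_{0},\ \tau<\Lambda/2\}$ are forward invariant.
\end{itemize}
Thus an orbit can leave the domain only through $t=\delta$, which it crosses transversely. Points with $\tau\geq2\Lambda$ or $h\geq\eta$ escape, and points of $\mathcal{T}$ are trapped. This gives (a) and (b).

\emph{Proof of (c).} If the orbit of $z(0)$ enters $\mathcal{T}$, then $z(0)$ is already an interior point. Assume it does not. Then $\max(t,h)>-\eta$ at $z(0)$, so $v\neq0$, and we normalize $|v|=1$.

On $\{h<0\}$ put $E=\tau-\beta(h)$. In the model $\dot{h}=-1$ wherever $\beta'\neq0$, and hence
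\begin{equation}\label{eq:wall}
\dot{E}=(\tau+\beta(h))E.
\end{equation}
Model orbits with $E<0$ enter $\mathcal{T}$. Those with $E>0$ reach $\{\tau>2\Lambda\}$. So do those starting in $\{h\geq0\}$, since $E>0$ at the moment they enter $\{h<0\}$, if they ever do. Let $\mathcal{K}=\{|\tau|\leq C,\ |\xi|\leq\rho+\frac{1}{2}\}$. By compactness, when $\vartheta$ is small, the first point of our orbit in $\mathcal{K}$ is as close as we wish to the compact set $\{E=0\}\cap\mathcal{K}$.

We claim that, after sliding the curve along orbits to this point, its tangent vector $v_{1}$, in the coordinates $(\tau,\xi)$, satisfies
\begin{equation}\label{eq:cross}
dE(v_{1})<-c|v_{1}|,
\end{equation}
with $c>0$ independent of $\vartheta$ and $\eps$. Let $z(0)$ have coordinates $(\tau_{0},\xi_{0})$, and write $v=(v_{\tau},v_{\xi})$, where $v_{\tau}=dt(v)/\eps$. If $\tau_{0}\geq-C$, then $t\geq-\eta$, so $v_{\tau}<-\gamma/\eps$ while $|v_{\xi}|\leq1$. In this case \eqref{eq:cross} is clear.

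If $\tau_{0}<-C$, slide the curve to $\{\tau=-C\}$, using $\tau$ as the independent variable. Both $d\xi/d\tau$ and its $\xi$-derivative are $O(\tau^{-2})$. So the transition map $\Phi$ from $\{\tau=\tau_{0}\}$ to $\{\tau=-C\}$ is within $O(1/C)$ of the identity in $C^{1}$. At the arrival point $\beta(h)$ is close to $-C$, so $h=O(1/C)$ there, and therefore also at $\xi_{0}$. In particular $dh(v_{\xi})<-\gamma$, and $\nabla P_{0}=\nabla h$ at $\xi_{0}$. We obtain $v_{1}=(0,D\Phi\,v_{2})$, where
\[
v_{2}=v_{\xi}-\alpha\big(\nabla h+O(\vartheta)\big),\qquad\alpha=-v_{\tau}/\dot{\tau}.
\]
If $t\geq-\eta$ then $\alpha>0$, and otherwise $|\alpha|\leq2\eps/\eta^{2}$. In both cases $dh(v_{2})<-\frac{\gamma}{4}|v_{2}|$. For large $C$ it follows that $dh(v_{1})<-\frac{\gamma}{8}|v_{1}|$ at the arrival point. There $dE(v_{1})=-\beta'(h)\,dh(v_{1})$ and $-\beta'=\Lambda^{2}+\beta^{2}>1$, which proves \eqref{eq:cross}.

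Now follow a tangent vector $(X_{\tau},X_{\xi})$ satisfying \eqref{eq:cross} along a model orbit in $\{E=0\}\cap\mathcal{K}$. By \eqref{eq:wall}, $dE(X)$ stays negative. Within a bounded time the orbit enters $\{\xi\in Y_{0},\ \tau=\Lambda\}$. There $dE(X)=X_{\tau}$ grows at the exponential rate $2\Lambda$, while $|X_{\xi}|$ grows at a rate at most $\Lambda/10$. After a fixed time, therefore, $X_{\tau}<-2|X_{\xi}|$. By compactness, for small $\vartheta$ the perturbed flow carries a short arc $z([0,u_{0}])$ into
\[
\mathcal{R}=\{\xi\in Y_{0},\ \Lambda/2\leq\tau\leq2\Lambda\},
\]
with all its tangent vectors in the cone $\{X_{\tau}<-|X_{\xi}|\}$.

In $\mathcal{R}$ the linearized perturbed system reads
\[
\dot{X}_{\tau}=2\tau X_{\tau}+O(\vartheta)|X|,\qquad|\dot{X}_{\xi}|\leq\tfrac{\Lambda}{10}|X_{\xi}|+O(\vartheta)|X|.
\]
It preserves the cone, and inside the cone $|X_{\tau}|$ grows at a rate at least $\Lambda/2$. Fix $u\in(0,u_{0}]$. While the image of $z([0,u])$ stays in $\{\tau\geq\Lambda/2\}$, the coordinate $\tau$ decreases along it. The image of $z(0)$ has $\tau<2\Lambda$, so the whole image stays in $\mathcal{R}$, and its extent in $\tau$ grows exponentially. This cannot go on forever. Hence its lowest point, the image of $z(u)$, enters the open set $\mathcal{T}$.
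\end{proof}

\subsection{Elimination of the fast variable}

For a polynomial $A(t,x)$, $x\in\R^{d}$, put
\[
\Ext A=\sum_{j\geq0}\frac{(-1)^{j}s^{2j}}{(2j)!}\,(1+\Delta_{t,x})^{j}A.
\]
This is a polynomial in $(t,x)$ whose coefficients are even entire functions of $s$. It solves $\Delta u+u=0$ and equals $A$ on $\{s=0\}$. Our degenerate critical point is the origin, for the function
\begin{equation}\label{eq:w}
w(s,t)=\Ext\big(-1-\tfrac{t^{3}}{3}\big)=-1-\tfrac{t^{3}}{3}+\tfrac{s^{2}}{2}\big(1+2t+\tfrac{t^{3}}{3}\big)+O(s^{4}).
\end{equation}
The next lemma is a quantitative form of the standard reduction to a center manifold along its stable fibers \cite{Fen,Van}. Write $\pr(s,t,\xi)=(t,\xi)$.

\begin{lem}\label{lem:reduce}
Let $\delta>0$ be small, let $\rho>0$, and let $\mathcal{D}=\{|s|,|t|\leq3\delta,\ |\xi|\leq\rho+3\}$. Let $V^{\kappa}$ be smooth vector fields on $\mathcal{D}$, tangent to $\{s=0\}$, that tend to $(-\nabla w,0)$ in $C^{4}$ as $\kappa\to0$. Let $\eps=\eps(\kappa)\to0$, and let $V$ be any smooth field with $\|V-V^{\kappa}\|_{C^{4}}\leq\eps^{8}$. For small $\kappa$ there are a $C^{1}$ map $\pi$ from $\mathcal{D}$ to the $(t,\xi)$-space and a field $\overline{V}$ on that space with the following properties, uniformly in $V$.
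\begin{enumerate}[label=(\alph*)]
\item On $\mathcal{D}'=\{|t|\leq\delta,\ |\xi|\leq\rho+1\}$ we have $\|\overline{V}-V^{\kappa}|_{s=0}\|_{C^{1}}=O(\eps^{4})$.
\item Let $|s(z)|\leq\delta/2$. As long as the forward $\overline{V}$-orbit of $\pi(z)$ stays in $\mathcal{D}'$, the $V$-orbit of $z$ stays in $\mathcal{D}$ and is mapped onto it by $\pi$. Along the $V$-orbit, both $|s|$ and $|\pi-\pr|$ are at most $|s(z)|+o(1)$.
\item On $\pr^{-1}(\mathcal{D}')\cap\mathcal{D}$, the map $\pi$ tends in $C^{1}$ to $(\tilde{t}(s,t),\xi)$. Here $\tilde{t}(0,t)=t$, and near the origin $\dot{\tilde{t}}=\tilde{t}^{\,2}$ along the flow of $-\nabla w$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply $V-(-s,0,0)$ by a cutoff supported in $\mathcal{D}$ and equal to $1$ for $|s|,|t|\leq2\delta$, $|\xi|\leq\rho+2$. This gives a field on the whole space, still called $V$. By \eqref{eq:w}, its difference from $(-s,0,0)$ is $O(\delta)$ in $C^{1}$ and bounded in $C^{4}$, uniformly for small $\kappa$. For such fields the center manifold theorem \cite{Van} provides an invariant graph $s=\phi(t,\xi)$, with $\phi$ uniformly bounded in $C^{3}$. Since $\dot{s}=-(1+O(\delta))s+O(\eps^{8})$ and $s$ is bounded along complete orbits in the graph, we have $|\phi|=O(\eps^{8})$. Interpolation gives $\|\phi\|_{C^{1}}=O(\eps^{4})$ and $\|\phi\|_{C^{2}}\to0$. The field $\overline{V}=\pr V(\phi(t,\xi),t,\xi)$ therefore satisfies (a).

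Put $\sigma=s-\phi(t,\xi)$. Then
\[
\dot{\sigma}=-b_{1}\sigma,\qquad\pr V-\overline{V}\circ\pr=b_{2}\sigma,
\]
where $b_{1}=1+O(\delta)$ and $b_{2}=O(\delta)$ are uniformly bounded in $C^{1}$. Let $\varphi_{T}$ and $\overline{\varphi}_{T}$ be the flows of $V$ and $\overline{V}$. For $T\geq0$ the first two derivatives of $\varphi_{T}$ and of $\overline{\varphi}_{-T}$ are $O(e^{O(\delta)T})$. Moreover $\sigma\circ\varphi_{T}=O(e^{-(1-O(\delta))T})$ in $C^{1}(\mathcal{D})$. The $T$-derivative of $\overline{\varphi}_{-T}\circ\pr\circ\varphi_{T}$ equals $D\overline{\varphi}_{-T}\cdot(b_{2}\sigma)\circ\varphi_{T}$, so it decays exponentially in $C^{1}$, uniformly in $\kappa$. Thus
\[
\pi=\lim_{T\to\infty}\overline{\varphi}_{-T}\circ\pr\circ\varphi_{T}
\]
exists in $C^{1}$, intertwines the two flows, and satisfies $|\pi-\pr|\leq O(\delta)|\sigma|$. This gives (b), as the orbits in question stay where the cutoff equals $1$. Each finite-time map converges in $C^{1}$ as $\kappa\to0$. The limiting field has $\phi=0$ and $\dot{\xi}=0$, and it is independent of $\xi$ for $|\xi|\leq\rho+2$. This gives (c).
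\end{proof}

\section{Neumann domains of solutions of the Helmholtz equation}\label{sec:helmholtz}

\noindent This section proves the Euclidean form of theorem \ref{thm:main}.

\begin{prop}\label{prop:euclid}
Let $K\subset\R^{n-1}$ be a connected body. There are a real solution $u$ of $\Delta u+u=0$ on $\R^{n}$, a closed ball $\mathbf{B}$, and a neighborhood of $-\nabla u$ in $C^{4}(\mathbf{B})$ with the following property. Let $V$ be a complete smooth vector field on an $n$-manifold containing $\mathbf{B}$, whose restriction to $\mathbf{B}$ lies in this neighborhood. Then $V$ has a hyperbolic source $q$ and a hyperbolic sink $p$ such that some component of $W^{s}(p)\cap W^{u}(q)$ lies in $\mathbf{B}$ and has orbit space diffeomorphic to $K^{\circ}$.
\end{prop}

We use coordinates $(s,y,x)\in\R\times\R\times\R^{d}$. For a function $U(s,y)$ put $R=\Delta U+U$. The function $U-R|x|^{2}/(2d)$ satisfies the Helmholtz equation at $x=0$. In the variables $(s,y,\xi)$, where $x=\kappa\xi$, its negative gradient tends as $\kappa\to0$ to
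\begin{equation}\label{eq:V0}
V^{0}=\Big(-\nabla U,\ \frac{R}{d}\,\xi\Big).
\end{equation}
So the planar flow is at our disposal, at the price of a dilation in $\xi$.

\subsection{The planar flow}

Let $k\geq3$ be odd and $Q=[-1,k+2]\times[-5,5]$. For odd $i\leq k$ let $o_{i}=(i,1)$, with local coordinates $(s-i,\,y-1)$. For even $i\leq k$ let $o_{i}=(i,-1)$, with local coordinates $(s-i,\,-y-1)$. We write $(s,t)$ for the local coordinates. Statements about even $i$ are always obtained from those about odd $i$ by changing the sign of the function, which reverses time.

\begin{lem}\label{lem:planar}
There is a smooth family of functions $U=U_{\theta}$, $0\leq\theta\leq\theta_{0}$, on a neighborhood of $Q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The critical points in $Q$ are the $o_{i}$, a non-degenerate maximum $q_{0}$ with $R(q_{0})>0$, and a non-degenerate minimum $p_{0}$ with $R(p_{0})<0$. Near $o_{i}$, in local coordinates, $U=w$ for odd $i$ and $U=-w$ for even $i$. Near $\{y=0\}$ we have $U=-y$.
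\item The orbit of $-\nabla U$ through $(s,0)$, $0\leq s\leq k+1$, stays in a compact subset of $Q^{\circ}$. For odd $i$ it tends to $o_{i}$ exactly when $s$ lies in a compact interval $J_{i}$. All the remaining orbits tend to $p_{0}$, as do the orbits starting near an odd $o_{i}$ at a level below $-1$. The same holds in backward time for even $i$ and $q_{0}$.
\item For $\theta>0$ the intervals $J_{i}\subset(0,k+1)$ form a chain. For $\theta=0$ consecutive intervals share just an endpoint.
\item If $T$ is large and $\varphi_{T}$ is the planar flow, then $t_{i}(s)=\tilde{t}(\varphi_{T}(s,0))$ is defined near $J_{i}$. It is negative inside $J_{i}$, positive outside, and has simple zeros at the endpoints. For even $i$ we use $\varphi_{-T}$.
\end{enumerate}
\end{lem}

\begin{proof}
We modify the function $-y$ in several disjoint places.

\emph{The points $o_{i}$.} We use the usual model for the birth of critical points. Let $\omega(s,t)\in[0,1]$ be a compactly supported function, equal to $1$ near the origin, with $t\,\partial_{t}\omega\leq0$. The $t$-derivative of $s^{2}-t^{3}-t(1-\omega)$ vanishes only where $t=0$ and $\omega=1$. So the origin is its only critical point. Compose it with the inverse of the diffeomorphism $(s,t)\mapsto(s,t+t^{3}-s^{2})$ and rescale. We obtain a function equal to $-t$ outside the disk of radius $1/4$, whose only critical point is equivalent to $s^{2}-t^{3}$. By \eqref{eq:w}, the germ of $w+1$ is equivalent to $s^{2}-t^{3}$ as well. An orientation-preserving germ of a diffeomorphism fixing the origin extends to a diffeomorphism supported in the disk. So we may arrange that our function equals $w+1$ near the origin. Subtract $1$ and insert the result at each odd $o_{i}$. Insert its negative at each even $o_{i}$.

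An orbit entering the disk around an odd $o_{i}$ either tends to $o_{i}$ or leaves the disk and continues vertically. In the second case it descends below the level $-1$, which is an open condition. So the set $J_{i}$ is compact. By lemma \ref{lem:reduce}, a point near $o_{i}$ tends to $o_{i}$ if $\tilde{t}\leq0$, and descends below the level $-1$ if $\tilde{t}>0$. Near $o_{i}$ we have $d\tilde{t}\neq0$, and the curve $\{\tilde{t}=0\}$ consists of $o_{i}$ and two orbits. These orbits meet $\{y=0\}$ transversely at two points. They give simple zeros of $t_{i}$ and are the only boundary points of $J_{i}$. Hence $J_{i}$ is a non-degenerate interval and (d) holds. In the same way, the orbits leaving an even $o_{i}$ meet $\{y=-\frac{1}{2}\}$ in an interval $I_{i}\subset[i-\frac{1}{4},i+\frac{1}{4}]$.

\emph{The chain.} For even $i$ let $J_{i}$ be the closed $\theta$-neighborhood of the gap between $J_{i-1}$ and $J_{i+1}$. Choose a smooth family of increasing diffeomorphisms $h_{\theta}$ of $\R$, supported in $(0,k+1)$, with $h_{\theta}(I_{i})=J_{i}$ for all even $i$. Take a field $(b_{\theta}(s,y),1)$, with $b_{\theta}$ compactly supported in $(0,k+1)\times(-\frac{1}{2},-\frac{1}{4})$, whose transition map across this strip is $h_{\theta}$. Its orthogonal trajectories solve $dy/ds=-b_{\theta}$ and foliate the strip. Redefine $U$ in the strip to be constant on these trajectories and equal to $-y$ for $s\leq0$. Then $-\nabla U$ is a positive multiple of $(b_{\theta},1)$, and $U$ is unchanged near the edges of the strip.

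\emph{The extrema.} For $y\geq2$ put $U=\phi(y)+c\,\chi(y)s^{2}$. Here $\phi=-y$ near $y=2$, and the only critical point of $\phi$ is $y=4$, with $\phi(4)=-3$ and $\phi''(4)=1$. The function $\chi\geq0$ vanishes near $y=2$ and equals $1$ for $y\geq3$. For small $c>0$, all orbits entering this part of $Q$ tend to $p_{0}=(0,4)$ with $|s|$ non-increasing, and $R(p_{0})=-2+2c<0$. For $y\leq-2$ put $U(s,y)=-U(s,-y)$.
\end{proof}

For odd $i$, the flow of $V^{0}$ from $(s,0)$ to a small neighborhood of $o_{i}$ multiplies $\xi$ by a smooth factor $D_{i}(s)>0$, defined for $s$ near $J_{i}$. Since $R=0$ near $o_{i}$, the factor does not depend on the large time at which we stop. For even $i$ define $D_{i}$ by the backward flow.

\begin{lem}\label{lem:dilation}
Let $Y_{i}$ be the bodies of lemma \ref{lem:boxes}. There are $\theta>0$, constants $c_{i}>0$, and a diffeomorphism of $\R\times\R^{d}$ preserving $s$ that maps each box $J_{i}\times Y_{i}$ onto
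\[
\mathcal{B}_{i}=\{(s,\xi):s\in J_{i},\ D_{i}(s)\xi\in c_{i}Y_{i}\}.
\]
\end{lem}

\begin{proof}
For $\theta=0$ choose the $c_{i}$ successively so that the functions $D_{i}/c_{i}$ agree at the common endpoints. Approximate the resulting continuous function by a smooth positive function $D$ on $\R$. The $D_{i}$ depend continuously on $\theta$. So we can choose $D$, and then $\theta>0$, so that $\sigma_{i}=c_{i}D/D_{i}$ is as close to $1$ on $J_{i}$ as we wish. In the coordinate $\zeta=D(s)\xi$ we have $\mathcal{B}_{i}=\{s\in J_{i},\ \zeta\in\sigma_{i}(s)Y_{i}\}$.

Consecutive boundaries $\partial Y_{i}$ are disjoint. Fix in advance cutoffs $\omega_{i}(\zeta)$, equal to $1$ on $\partial Y_{i}$, with consecutive supports disjoint. Let $\chi_{i}(s)\in[0,1]$ equal $1$ on $J_{i}$ and be supported very near it. The map
\[
\zeta\mapsto\zeta+\sum_{i}\chi_{i}(s)\,\omega_{i}(\zeta)\,(\sigma_{i}(s)-1)\,\zeta
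\]
is $C^{1}$-close to the identity for each $s$, hence a diffeomorphism. For $s\in J_{i}$ it maps $\partial Y_{i}$ to $\sigma_{i}(s)\partial Y_{i}$, and so maps $Y_{i}$ to $\sigma_{i}(s)Y_{i}$.
\end{proof}

\subsection{Approximation by exact solutions}

The following lemma is standard (cf.\ \cite{CS,EPT}). Let $j(z)$ be the average of $\cos(\omega\cdot z)$ over $\omega\in\Sph^{n-1}$.

\begin{lem}\label{lem:runge}
A real solution of $\Delta u+u=0$ near a compact convex set $X\subset\R^{n}$ is a limit in $C^{5}(X)$ of real linear combinations of the waves $\cos(\omega\cdot z)$, $\sin(\omega\cdot z)$ with $|\omega|=1$. It is also a limit of real linear combinations of translates of $j$.
\end{lem}

\begin{proof}
Let $T$ be a real distribution supported in $X$ that annihilates one of the two families. Then $\widehat{T}$ vanishes on the unit sphere, hence on the complex quadric $\zeta\cdot\zeta=1$. So $\widehat{T}(\zeta)/(1-\zeta\cdot\zeta)$ is entire. By \cite[theorem 7.3.2]{Hor}, $T=(\Delta+1)T'$ with $T'$ supported in $X$. Thus $T(u)=0$, and the Hahn-Banach theorem applies.
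\end{proof}

\subsection{Proof of proposition \ref{prop:euclid}}

\begin{proof}
\emph{Step 1: the limiting picture.} Fix $Y_{i}$, $U$ and $\mathcal{B}_{i}$ as in lemmata \ref{lem:boxes}, \ref{lem:planar} and \ref{lem:dilation}. We use $(s,\xi)$ as coordinates on the cross section $\{y=0\}$. Transport $G_{0}$ and $\nu$ by the diffeomorphism of lemma \ref{lem:dilation}, keeping their names. Choose a compact neighborhood $\mathcal{C}$ of $\partial G_{0}$ such that $\nu$ enters $\mathcal{B}_{i}$ at every point of $\mathcal{C}\cap\partial\mathcal{B}_{i}$. For small $u_{0}>0$ the absorbing sets $G^{-}=\psi_{u_{0}}(G_{0})$ and $G^{+}=\psi_{-u_{0}}(G_{0})$ satisfy
\begin{equation}\label{eq:collar}
\overline{G^{+}}\setminus G^{-}\subset\mathcal{C}^{\circ},\qquad\partial G^{+}\subset\bigcup_{i}\mathcal{B}_{i}^{\circ},\qquad\overline{G^{-}}\cap\bigcup_{i}\mathcal{B}_{i}=\emptyset.
\end{equation}
We may assume $\mathcal{C}\cup G^{+}\subset(0,k+1)\times B_{\rho_{0}}$ for some $\rho_{0}$.

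Fix $\delta$ as in lemma \ref{lem:reduce}, so small that $U=\pm w$ on the squares $|s|,|t|\leq4\delta$ around the $o_{i}$. Fix $\delta_{1}<\delta/4$ such that
\begin{equation}\label{eq:exit}
w<-1\quad\text{for }|s|\leq2\delta_{1},\ |t-\delta|\leq2\delta_{1}.
\end{equation}
Choose a large time $T$ and compact intervals $\tilde{J}_{i}$, with $J_{i}\subset\tilde{J}_{i}^{\circ}$, which the planar flow carries in time $\pm T$ into the squares $|s|,|t|\leq\delta_{1}$. On $\tilde{J}_{i}\times\overline{B}_{\rho_{0}}$ define
\[
\Gamma_{i}^{0}(s,\xi)=(t_{i}(s),\,D_{i}(s)\xi).
\]
Fix $\rho$ so that $B_{\rho-1}$ contains $c_{i}Y_{i}$ and all these values $D_{i}(s)\xi$.

Let $h_{i}$ be the signed distance function of $c_{i}Y_{i}$. In the domain of $\Gamma_{i}^{0}$, the set $\mathcal{B}_{i}$ is the preimage of $\{\max(t,h_{i})\leq0\}$. By compactness, \eqref{eq:collar} and lemma \ref{lem:planar}(d), there are small $\eta,\gamma>0$ for which the following hold, with $t$ and $h_{i}$ evaluated at $\Gamma_{i}^{0}(z)$.
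\begin{enumerate}[label=(P\arabic*)]
\item Each $z\in\partial G^{+}$ has $\max(t,h_{i})\leq-2\eta$ for some $i$.
\item If $z$ is in the domain of $\Gamma_{i}^{0}$, and $z\in\overline{G^{-}}$ or $s(z)\in\partial\tilde{J}_{i}$, then $\max(t,h_{i})\geq2\eta$.
\item Let $z\in\mathcal{C}$ have $\max(t,h_{i})\leq2\eta$, and let $v=d\Gamma_{i}^{0}(\nu(z))$. Then $dt(v)<-2\gamma|v|$ if $t\geq-2\eta$, and $dh_{i}(v)<-2\gamma|v|$ if $h_{i}\geq-2\eta$.
\end{enumerate}
Let $P_{i},\mu_{i}$ be the polynomials given by lemma \ref{lem:slow} for $c_{i}Y_{i}$ and these constants. Let $N$ bound their degrees, and put $\eps=\kappa^{N+8}$.

Finally, fix $\mathcal{X}=Q\times\overline{B}_{\rho_{1}}$ with $\rho_{1}$ so large that the interior of $\mathcal{X}$ contains the sets $\mathcal{D}$ around the $o_{i}$ and all the half-orbits of $V^{0}$ used below. This is possible because $\xi$ is constant near the $o_{i}$, contracts near $p_{0}$, and contracts in backward time near $q_{0}$, while a planar orbit spends only a bounded time elsewhere.

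\emph{Step 2: the solution.} In local coordinates at $o_{i}$ let
\[
v_{i}=\Ext\big(\eps\kappa^{2}P_{i}(x/\kappa)-\eps^{2}t\,\mu_{i}(x/\kappa)\big).
\]
This is a polynomial in $x$ with coefficients $O(\kappa^{8})$. Put
\[
A=U+\sum_{i}(-1)^{i+1}\chi_{i}v_{i},
\]
where $\chi_{i}(s,y)$ equals $1$ near the square of half-width $3\delta$ around $o_{i}$ and is supported in the square of half-width $4\delta$. Then $e=(\Delta+1)A$ is a polynomial in $x$ which vanishes over the smaller squares.

Let $\mathcal{I}$ be a linear right inverse of $\Delta_{x}$ on polynomials that raises the degree of homogeneous polynomials by two, with $\mathcal{I}1=|x|^{2}/(2d)$. It commutes with $L=\Delta_{s,y}+1$. For an integer $m$ define
\[
F=A-\sum_{l=0}^{m-1}(-1)^{l}\,\mathcal{I}^{l+1}L^{l}e.
\]
The sum telescopes under $\Delta+1=\Delta_{x}+L$, giving
\begin{equation}\label{eq:residual}
(\Delta+1)F=(-1)^{m}\mathcal{I}^{m}L^{m}e.
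\end{equation}
The right side is a polynomial in $x$ with bounded smooth coefficients and no terms of degree below $2m$. Fix $m$ with $2m-6>8(N+8)$.

Let $V^{\kappa}$ be the field $-\nabla F$ written in the variables $(s,y,\xi)$, so that $\dot{\xi}=-\kappa^{-2}\nabla_{\xi}F$. We have
\[
F=U-R|x|^{2}/(2d)+O(|x|^{4})+O(\kappa^{8}),
\]
and so $V^{\kappa}\to V^{0}$ in $C^{\infty}(\mathcal{X})$. Over the smaller square around an odd $o_{i}$, the function $F=w+v_{i}$ is even in the local coordinate $s$. Thus $V^{\kappa}$ is tangent to $\{s=0\}$, where it reads
\begin{equation}\label{eq:restricted}
\dot{t}=t^{2}+\eps^{2}\mu_{i}(\xi),\qquad\dot{\xi}=-\eps\nabla P_{i}(\xi)+\eps^{2}\kappa^{-2}t\,\nabla\mu_{i}(\xi).
\end{equation}
The last term is $o(\eps^{3/2})$ in $C^{1}$. The same holds for $-V^{\kappa}$ at the even points.

In the original variables, $\mathcal{X}$ is the convex set $X=Q\times\overline{B}_{\kappa\rho_{1}}$. Multiply \eqref{eq:residual} by a cutoff of the form $\chi(s,y)\chi'(x/\kappa)$ that equals $1$ near $X$. The product is $O(\kappa^{2m-5})$ in $C^{5}$. So is, on bounded sets, its convolution with a real fundamental solution of $\Delta+1$. Subtracting this convolution from $F$ gives an exact solution near $X$. By lemma \ref{lem:runge} we may replace it by an entire solution $u$ with $\|u-F\|_{C^{5}(X)}=O(\kappa^{2m-5})$. In the variables $(s,y,\xi)$ this gives
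\[
\|-\nabla u-V^{\kappa}\|_{C^{4}(\mathcal{X})}=O(\kappa^{2m-6})=o(\eps^{8}).
\]
It therefore suffices to prove the conclusion, for one small $\kappa$, for all fields $V$ with
\begin{equation}\label{eq:close}
\|V-V^{\kappa}\|_{C^{4}(\mathcal{X})}\leq\eps^{8},
\end{equation}
and to take for $\mathbf{B}$ any ball containing $X$.

\emph{Step 3: the intercepted orbits.} Let $V$ satisfy \eqref{eq:close}, with $\kappa$ small. By lemma \ref{lem:planar}(a), the points $(q_{0},0)$ and $(p_{0},0)$ are a hyperbolic source and sink of $V^{0}$. So $V$ has a source $q$ and a sink $p$ near them.

Apply lemma \ref{lem:reduce} at $o_{i}$, to $V$ for odd $i$ and to $-V$ for even $i$. By \eqref{eq:restricted} and part (a) of that lemma, the reduced field has the form \eqref{eq:slow}. Let $\Gamma_{i}$ be the time $\pm T$ map of $V$, followed by $\pi$. Then $\Gamma_{i}\to\Gamma_{i}^{0}$ in $C^{1}$ as $\kappa\to0$. Let $\mathcal{B}$ be the compact set of points $z$ of the cross section such that $\Gamma_{i}(z)$ is defined and trapped for some $i$. Lemma \ref{lem:slow} and (P1)--(P3) show that
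\begin{equation}\label{eq:B}
\partial G^{+}\subset\mathcal{B},\qquad\overline{G^{-}}\cap\mathcal{B}=\emptyset,
\end{equation}
and that the flow of $\nu$ moves each point of $\mathcal{B}\cap\mathcal{C}$ immediately into $\mathcal{B}^{\circ}$. Since $\mathcal{B}$ is closed, a $\nu$-orbit starting in $\mathcal{B}$ stays in $\mathcal{B}$ as long as it stays in $\mathcal{C}^{\circ}$. Since the flow maps open sets to open sets, it even stays in $\mathcal{B}^{\circ}$ at positive times.

No point of $\mathcal{B}$ lies in $W^{s}(p)\cap W^{u}(q)$, because one half of its orbit remains in a set $\mathcal{D}$. On the other hand, let $z\in G:=G^{+}\setminus\mathcal{B}$. If $s(z)\in\tilde{J}_{i}$ for an odd $i$, then $\Gamma_{i}(z)$ escapes. By lemma \ref{lem:reduce}(b), the orbit of $z$ then reaches the part of $\mathcal{D}$ over the square in \eqref{eq:exit}. Otherwise $z$ lies in the compact subset of $\overline{G^{+}}$ where $s$ is outside all the odd $\tilde{J}_{i}^{\circ}$. By lemma \ref{lem:planar}(b), both of these fixed compact sets lie in the basin of the sink of $V^{0}$. For small $\kappa$ they therefore lie in $W^{s}(p)$, with forward orbits in $\mathcal{X}$. The same argument applies in backward time. So the orbit of every $z\in G$ runs from $q$ to $p$ inside $\mathcal{X}$.

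\emph{Step 4: the Neumann domain.} The set $G$ is open, and \eqref{eq:B} gives $G^{-}\subset G\subset G^{+}$ and $\partial G\subset\mathcal{B}$. We claim that $G$ is absorbing. Let $z\in\overline{G}$ and $u'>0$. Then $\psi_{u'}(z)\in G^{+}$. Suppose that this point lies in $\mathcal{B}$. It is then outside $G^{-}$, so the orbit segment from it back to $z$ avoids $G^{-}$, and lies in $\mathcal{C}^{\circ}$ by \eqref{eq:collar}. Step 3 gives $z\in\mathcal{B}^{\circ}$, which is impossible for a point of $\overline{G}$. This proves the claim. By lemma \ref{lem:absorb}, $G$ is diffeomorphic to $G_{0}$, and hence to $K^{\circ}$.

Let $\Omega$ be the union of the $V$-orbits through $G$. On $\mathcal{X}\cap\{y=0\}$ we have $\dot{y}>0$, so each of these orbits meets $G$ exactly once. Thus $\Omega$ is open and connected, with orbit space $G$. It remains to show that $\Omega$ is closed in $W^{s}(p)\cap W^{u}(q)$. Let $z_{l}\in\Omega$ tend to a point $z$ of that set. Choose a small forward invariant neighborhood of $p$ and a small backward invariant neighborhood of $q$, both disjoint from $\overline{G}$. The orbits of the $z_{l}$ reach these neighborhoods in bounded time, so they also reach $G$ in bounded time. Hence the orbit of $z$ meets $\overline{G}$. It cannot meet $\partial G\subset\mathcal{B}$, and therefore $z\in\Omega$.
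\end{proof}

\section{The number of Neumann domains of a given type}\label{sec:number}

\noindent For a gradient field, the orbit space of a Neumann domain is diffeomorphic to each of its level sets. So it remains to find eigenfunctions that reproduce the solution $u$ of proposition \ref{prop:euclid}, up to scaling, in many disjoint balls. The Neumann domains obtained in this way are stable, because the proposition applies to an open set of vector fields. We use inverse localization as in \cite{EPT}, together with the barrier argument of \cite{NS}.

\begin{proof}[Proof of theorem \ref{thm:main}]
(1) By lemma \ref{lem:runge} we may assume that $u=\sum_{i}a_{i}\,j(\cdot-z_{i})$, a finite sum. Let $Z_{\ell}(\cdot,\cdot)$ be the zonal harmonic of degree $\ell$, normalized to equal $1$ on the diagonal. Fix $o\in\Sph^{n}$ and put $\Psi_{\ell}(z)=\exp_{o}(z/\ell)$. The metrics $\ell^{2}\Psi_{\ell}^{*}g$ converge smoothly on bounded sets to the Euclidean metric. The Mehler-Heine formula \cite[theorem 8.1.1]{Sz} gives
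\begin{equation}\label{eq:MH}
Z_{\ell}(\Psi_{\ell}z,\Psi_{\ell}z')\longrightarrow j(z-z')
\end{equation}
locally uniformly. By elliptic regularity in each variable, all derivatives converge too. Hence the harmonics $f_{\ell}=\sum_{i}a_{i}Z_{\ell}(\cdot,\Psi_{\ell}z_{i})$ satisfy $f_{\ell}\circ\Psi_{\ell}\to u$ in $C^{5}(\mathbf{B})$.

Let $f$ be the Gaussian random spherical harmonic with covariance $Z_{\ell}$. In the Hilbert norm with reproducing kernel $Z_{\ell}$, the numbers $\|f_{\ell}\|^{2}=\sum a_{i}a_{i'}Z_{\ell}(\Psi_{\ell}z_{i},\Psi_{\ell}z_{i'})$ are bounded. Write $f=\zeta f_{\ell}/\|f_{\ell}\|+f^{\perp}$, where $\zeta$ is a standard Gaussian variable independent of $f^{\perp}$. The variances of the derivatives of $f^{\perp}\circ\Psi_{\ell}$ are at most those of $f\circ\Psi_{\ell}$, which are bounded by \eqref{eq:MH}. By the Sobolev embedding theorem there is a constant $C$ such that $\|f^{\perp}\circ\Psi_{\ell}\|_{C^{5}(\mathbf{B})}\leq C$ with probability at least $1/2$. If moreover $\zeta$ exceeds a large fixed constant, then
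\[
\frac{\|f_{\ell}\|}{\zeta}\,f=f_{\ell}+\frac{\|f_{\ell}\|}{\zeta}\,f^{\perp}
\]
is so close to $u$ on the rescaled ball that proposition \ref{prop:euclid} applies to its gradient field. This event has probability at least $c_{0}>0$, for all large $\ell$.

The sphere contains at least $c_{1}\ell^{n}$ disjoint rotated copies of $\Psi_{\ell}(\mathbf{B})$, and the law of $f$ is rotation invariant. So the expected number of copies in which the event occurs is at least $c_{0}c_{1}\ell^{n}$. At every point, the gradients of the harmonics of degree $\ell$ span the tangent space. By Sard's theorem $f$ is therefore almost surely Morse. Hence some Morse harmonic has at least $c_{0}c_{1}\ell^{n}$ Neumann domains of the required kind.

(2) Rational points are dense in $\Sph^{n-1}$. By lemma \ref{lem:runge} we may thus assume that $u$ is a finite sum of plane waves with rational directions. Let $m$ be a common denominator with $2\pi m>\operatorname{diam}\mathbf{B}$. For each integer $\ell\geq1$, the function $u(2\pi m\ell z)$ is an eigenfunction on $\R^{n}/\Z^{n}$ with $\lambda=(2\pi m\ell)^{2}$. It reproduces $u|_{\mathbf{B}}$ in $\ell^{n}$ disjoint balls. The eigenspace contains the sines and cosines of $2\pi m\ell z_{1},\dots,2\pi m\ell z_{n}$. So by Sard's theorem an arbitrarily small perturbation within the eigenspace is Morse.
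\end{proof}

\begin{proof}[Proof of corollary \ref{cor:class}]
Class (a) is contained in (c) by theorem \ref{thm:structure}\ref{v}. Class (c) is contained in (b) by theorem \ref{thm:main}; the harmonics there have several Neumann domains, and hence have saddle points. Class (b) is contained in (a) because Morse-Smale pairs $(f,g)$ are dense \cite{Sm,BH}. For $n=3$, theorem \ref{thm:structure}\ref{v} applies to all Morse functions. A connected body in $\R^{2}$ is a disk with some number of holes, and its product with an interval is a handlebody of that genus.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:examples}]
For the first claim let $K$ be the exterior of the link, embedded in $\R^{3}$. For the second we use Stallings' theorem that every finite two-dimensional complex is homotopy equivalent to a polyhedron in $\R^{4}$ (see \cite{DR}). Apply it to a presentation complex, and let $K$ be a smooth regular neighborhood of the polyhedron in $\R^{n-1}$.
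\end{proof}

\section{Summary}

\noindent In every dimension a Neumann domain is a line times a level set, and the level set embeds in $\R^{n-1}$. Under the Morse-Smale condition, or in dimension at most three, the level set is the interior of a body. For $n=2$ these facts force the domain to be a disk. For $n\geq3$ they are the only topological restrictions, and the eigenvalue equation of the round sphere or the standard torus adds none. Simple connectivity is thus special to surfaces.

The results leave the following questions open.
\begin{enumerate}
\item For $n\geq4$, which manifolds are Neumann domains of Morse functions that are not Morse-Smale? By remark \ref{rem:wild} the class is larger than that of corollary \ref{cor:class}. Can a Morse-eigenfunction of an analytic metric have a Neumann domain of infinite topological type?
\item Our proof uses the large eigenspaces of the sphere and the torus. Does every type occur among the eigenfunctions of a generic metric?
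\item Our construction gives no useful bound on the degree $\ell$. How large must $\ell$ be for a harmonic on $\Sph^{3}$ to have a Neumann domain of a given genus?
\end{enumerate}

\end{document}
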